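\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathsf M}
\newcommand{\C}{\mathsf C}
\newcommand{\wA}{[w]_{A_\infty}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of Solyanik estimates]{A short proof of Solyanik estimates for doubling measures and $A_\infty$ weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a doubling measure on $\R^n$ and let $\C_\mu(\alpha)$ be the sharp Tauberian constant of the uncentered maximal operator associated with $\mu$ and axis-parallel cubes. We give a short and elementary proof that
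\[
\C_\mu(\alpha)-1\lesssim_\mu(1-\alpha)^{c_\mu}\quad\text{as}\quad\alpha\to1^-.
\]
For $d\mu=w\,dx$ with $w\in A_\infty$ this is a theorem of Hagelstein and Parissis, and for general doubling measures it answers a question of theirs. The proof uses only dyadic cubes and coverings by cubes of equal size. Their weighted Solyanik estimate, whose exponent depends optimally on the $A_\infty$ constant, then follows quickly from the case of Lebesgue measure.
\end{abstract}

\maketitle

\section{Introduction}

We study the level sets of maximal functions of indicators at heights close to $1$. Given a locally finite Borel measure $\mu$ on $\R^n$ that is positive on cubes, consider
\[
\M_\mu f(x)\coloneqq\sup_{Q\ni x}\frac1{\mu(Q)}\int_Q|f|\,d\mu ,
\]
where $Q$ ranges over axis-parallel cubes. The \emph{sharp Tauberian constant} of this operator is
\[
\C_\mu(\alpha)\coloneqq\sup_{0<\mu(E)<\infty}\frac{\mu(\{\M_\mu\chi_E>\alpha\})}{\mu(E)},\qquad 0<\alpha<1.
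\]
We write $\M$ and $\C$ when $\mu$ is Lebesgue measure. Solyanik \cite{Sol} proved that $\C(\alpha)-1$ has order $(1-\alpha)^{1/n}$ as $\alpha\to1^-$, and bounds showing that a Tauberian constant tends to $1$ now carry his name. They are also known for Euclidean balls \cite{HP1}, where the sharp exponent was recently found by Mukherjee \cite{Muk}. The weighted theory is due to Hagelstein and Parissis, who treated cubes in \cite{HP2} and rectangles, under the stronger multiparameter $A_\infty$ condition, in \cite{HP3}. The aim of this note is to prove the two main theorems of \cite{HP2} by a simpler method.

\subsection{Solyanik estimates with respect to doubling measures}
Recall that $\mu$ is \emph{doubling} if $0<\mu(2Q)\le\Delta_\mu\,\mu(Q)<\infty$ for all cubes $Q$, with $\Delta_\mu$ denoting the least such constant.

\begin{theorem}\label{t.doubling}
Let $\mu$ be a doubling measure on $\R^n$. There are constants $C,c>0$, depending only on $\Delta_\mu$, such that
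\[
\C_\mu(\alpha)-1\le C(1-\alpha)^{c}\quad\text{whenever}\quad 1-\Delta_\mu^{-12}\le\alpha<1.
\]
In particular, this holds for $d\mu=w\,dx$ with $w\in A_\infty$.
\end{theorem}

The last assertion is \cite[Theorem 1.1]{HP2}. It is a special case of the first because $A_\infty$ weights are doubling; see \cite[Chapter IV]{GR} or Remark~\ref{r.doubling} below. The case of a general doubling measure, which may even be singular, was left in \cite[\S1.1]{HP2} as a tentative conjecture, and we are not aware of an earlier proof.

Let us compare the two arguments. The level set $\{\M_\mu\chi_E>\alpha\}$ is a union of cubes, and the difficulty lies in their overlap. In \cite{HP2}, an inductive identity first bounds the Lebesgue measure of a union of slightly dilated cubes. This bound is transferred to $w$ by the reverse H\"older inequality and a decomposition into satellite configurations. It is then combined with a weighted version of the C\'ordoba--Fefferman selection algorithm \cite{CF}. The proof for balls in \cite{Muk} also combines a selection algorithm with a dilation inequality for Lebesgue measure.

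Our proof of Theorem~\ref{t.doubling} needs none of these steps. We replace $E$ by the union $\Omega$ of the dyadic cubes that $E$ almost fills, a set whose measure is at most slightly larger than that of $E$. A point of the level set lying outside $\Omega$ has a large piece of $\Omega$ nearby at about $\log\frac1{1-\alpha}$ consecutive scales. Each of these scales reduces the measure of the set of such points by a fixed factor, and this gives a power of $1-\alpha$.

The gain of a fixed factor per scale is the standard mechanism in the study of porous sets. It appears in Martio and Vuorinen \cite{MV} and, for doubling measures, in \cite{JJKRRS} and \cite[Lemma 2.1]{Kae}; annular decay estimates such as those in \cite{Buc} are of the same nature. What we add is the reduction of the Solyanik estimate to porosity, together with a form of the porosity bound that can be summed over all starting scales.

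\subsection{Weighted Solyanik estimates}
In the second problem the averages are taken with respect to Lebesgue measure and only the sets are measured by a weight $w$:
\[
\C^w(\alpha)\coloneqq\sup_{0<w(E)<\infty}\frac{w(\{\M\chi_E>\alpha\})}{w(E)}.
\]
The relevant quantity is the Fujii--Wilson constant $\wA$, the least constant such that $\int_Q\M(w\chi_Q)\le\wA\,w(Q)$ for every cube $Q$. It is always at least $1$, and it is finite exactly when $w\in A_\infty$. The following is \cite[Theorem 1.2]{HP2}.

\begin{theorem}\label{t.weighted}
Let $w$ be a weight on $\R^n$.
\begin{itemize}
\item[(i)] There are dimensional constants $C_n,c_n>1$ such that, if $w\in A_\infty$ and $1-e^{-c_n\wA}<\alpha<1$, then
\[
\C^w(\alpha)-1\le C_n\Delta_w^2\,(1-\alpha)^{1/(c_n\wA)}.
\]
For $n=1$ the factor $\Delta_w^2$ may be omitted.
\item[(ii)] If $B,\beta>1$ and $\C^w(\alpha)-1\le B(1-\alpha)^{1/\beta}$ for all $\alpha\in(1-e^{-\beta},1)$, then $w\in A_\infty$ and $\wA\lesssim_n\beta(1+\log B)$.
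\end{itemize}
\end{theorem}

In \cite{HP2}, part (i) requires a second run of the selection algorithm. We keep the Vitali grouping of cubes used there, but simply apply Theorem~\ref{t.doubling} for Lebesgue measure to each group. Apart from the Vitali lemma and the weak type $(1,1)$ inequality for $\M$, the only result we quote is the sharp reverse H\"older inequality on a single cube. It is also used in \cite{HP2}, and here it serves only to produce the exponent in (i). The embedding of $A_\infty$ into $A_p$ in \cite{HP2} is an application of (i), and we do not repeat its derivation.

After fixing notation, we prove the porosity bound in \S\ref{s.porous} and deduce Theorem~\ref{t.doubling} in \S\ref{s.doubling}. Theorem~\ref{t.weighted} is proved in \S\ref{s.weighted}, as Propositions~\ref{p.converse} and~\ref{p.direct}.

\section{Notation}

Distances are measured in the $\ell^\infty$ norm, and $Q(x,r)$ is the open cube with center $x$ and sidelength $2r$. Dyadic cubes are half-open and all other cubes are open; for weights this convention is immaterial. The concentric dilate of $Q$ by a factor $t$ is $tQ$. A weight is a non-negative locally integrable function that is not almost everywhere zero, and we identify it with the measure $w\,dx$. Subscripts on $\lesssim$ list the parameters on which the implied constant may depend.

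In \S\ref{s.porous} and \S\ref{s.doubling} we fix a doubling measure $\mu$ and put
\[
\Delta\coloneqq\Delta_\mu,\qquad r_k\coloneqq8^{-k}\quad(k\in\Z).
\]
Note that $\Delta>1$, since $2Q\setminus Q$ contains a cube.

\section{An asymptotic estimate for porous sets}\label{s.porous}

The next lemma says that few points outside a set $\Omega$ can be close to a large piece of $\Omega$ at many consecutive scales. The first of these scales is allowed to vary from point to point.

\begin{lemma}\label{l.porous}
Let $\Omega$ and $G$ be disjoint Borel sets with $\mu(\Omega)<\infty$, and let $N\ge1$ be an integer. Suppose that for every $x\in G$ there is $j\in\Z$ such that
\begin{equation}\label{e.holes}
\Omega\cap Q(x,r_k)\ \text{ contains a cube of sidelength $r_k/2$ for }\ j\le k<j+N.
\end{equation}
Then
\[
\mu(G)\le\Delta^5(1-\Delta^{-5})^N\mu(\Omega).
\]
\end{lemma}

\begin{proof}
We may assume $G\ne\emptyset$. Consider the pairwise disjoint layers
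\[
L_k\coloneqq\{y\in\Omega:\ r_{k+1}\le\dist(y,G)<r_k\},\qquad k\in\Z.
\]
Fix $j$, let $G_j$ be the set of $x\in G$ satisfying \eqref{e.holes} for this $j$, and set
\[
A_k\coloneqq\bigcup_{x\in G_j}Q(x,r_k).
\]

Let $j\le k<j+N$ and $x\in G_j$, and take $Q(y,r_k/4)\subseteq\Omega\cap Q(x,r_k)$. Every point of $H\coloneqq Q(y,r_k/8)$ is at distance at least $r_k/8=r_{k+1}$ from $G$ and less than $r_k$ from $x$. Hence $H\subseteq L_k\cap Q(x,r_k)$. Since $Q(x,3r_k)\subseteq32H$, we obtain
\[
\mu(Q(x,3r_k))\le\Delta^5\mu(L_k\cap Q(x,r_k)).
\]
Sum this over a maximal disjoint subfamily of the congruent cubes $Q(x,r_k)$, $x\in G_j$. The triples of the chosen cubes cover $A_k$, so
\begin{equation}\label{e.layer}
\mu(A_k)\le\Delta^5\mu(L_k\cap A_k)<\infty.
\end{equation}
On the other hand, $\dist(\cdot,G)<r_{k+1}$ on $A_{k+1}$, so $A_{k+1}\subseteq A_k\setminus L_k$. Therefore $\mu(A_{k+1})\le(1-\Delta^{-5})\mu(A_k)$. Iterating, and using \eqref{e.layer} once more with $k=j$, we find
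\[
\mu(A_{j+N})\le(1-\Delta^{-5})^N\mu(A_j)\le\Delta^5(1-\Delta^{-5})^N\mu(L_j).
\]
As $G_j\subseteq A_{j+N}$ and $\sum_j\mu(L_j)\le\mu(\Omega)$, the lemma follows by summing over $j$.
\end{proof}

\section{A Solyanik estimate for doubling measures}\label{s.doubling}

\begin{proof}[Proof of Theorem~\ref{t.doubling}]
Put $\eta\coloneqq\sqrt{1-\alpha}\le\Delta^{-6}$ and let $N\ge1$ be the largest integer with $\Delta^{3(N+1)}\le1/\eta$. Given $E$ with $0<\mu(E)<\infty$, let $\Omega$ be the union of all dyadic cubes $P$ satisfying
\[
\mu(P\setminus E)\le\eta\,\mu(P).
\]
Any finite union of these countably many cubes is a disjoint union of some of them. Hence
\begin{equation}\label{e.omega}
\mu(\Omega)\le\frac{\mu(E)}{1-\eta}.
\end{equation}

We check that Lemma~\ref{l.porous} applies to $G\coloneqq\{\M_\mu\chi_E>\alpha\}\setminus\Omega$. A point $x\in G$ lies in a cube $Q$ with $\mu(Q\setminus E)<\eta^2\mu(Q)$. Choose $j$ so that the sidelength of $Q$ belongs to $[r_j,8r_j)$, and let $j\le k<j+N$. All sides of the box $Q\cap Q(x,r_k)$ have length at least $r_k$, so this box contains a dyadic cube $P$ of sidelength $r_k/2$. If $y$ is the center of $P$, then
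\[
Q\subseteq Q(y,8r_j)\subseteq8^{N+1}Q(y,r_k/4),
\]
and so $\mu(Q)\le\Delta^{3(N+1)}\mu(P)\le\mu(P)/\eta$. Consequently
\[
\mu(P\setminus E)\le\mu(Q\setminus E)<\eta^2\mu(Q)\le\eta\,\mu(P).
\]
Thus $P\subseteq\Omega$, which proves \eqref{e.holes}.

The level set is contained in $\Omega\cup G$, so the lemma and \eqref{e.omega} give
\[
\C_\mu(\alpha)\le\frac{1+\Delta^5(1-\Delta^{-5})^N}{1-\eta}.
\]
By the maximality of $N$ we have $\eta>\Delta^{-3(N+2)}$, whence
\[
(1-\Delta^{-5})^N\le e^{-N\Delta^{-5}}\le e^2\eta^{1/(3\Delta^5\log\Delta)}.
\]
Since $1-\eta\ge1-\Delta^{-6}$, the theorem holds with $c=\min\{\tfrac12,(6\Delta^5\log\Delta)^{-1}\}$.
\end{proof}

\section{Weighted Solyanik estimates}\label{s.weighted}

We begin with part (ii) of Theorem~\ref{t.weighted}. The test sets are those of \cite[Proposition 5.1]{HP2}. Where that proof passes through a reverse H\"older inequality, we conclude with the classical $L\log L$ computation for $\M$.

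\begin{proposition}\label{p.converse}
Let $w$ be a weight and $B,\beta>1$. If $\C^w(\alpha)-1\le B(1-\alpha)^{1/\beta}$ for $1-e^{-\beta}<\alpha<1$, then $\wA\lesssim_n\beta(1+\log B)$.
\end{proposition}

\begin{proof}
Fix a cube $Q$ with $w(Q)>0$ and normalize $w$ so that $w(Q)=|Q|$. The set $S_\lambda\coloneqq\{x\in Q:w(x)>\lambda\}$ has $|S_\lambda|<|Q|/\lambda$. For $\lambda>e^\beta$ we therefore have $\M\chi_{Q\setminus S_\lambda}>1-1/\lambda$ on $Q$, and so $w(Q)\le\C^w(1-1/\lambda)\,w(Q\setminus S_\lambda)$. (If $w(Q\setminus S_\lambda)=0$, add to the test set a set of small positive weight and pass to the limit.) By the hypothesis,
\[
w(S_\lambda)\le B\lambda^{-1/\beta}w(Q),\qquad\lambda>e^\beta.
\]
Since $w\chi_Q\le\lambda+w\chi_{S_\lambda}$, the weak type $(1,1)$ inequality gives $|\{\M(w\chi_Q)>2\lambda\}|\le3^nw(S_\lambda)/\lambda$. With $\lambda_0\coloneqq(eB)^\beta$ it follows that
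\[
\begin{split}
\int_Q\M(w\chi_Q)&\le2|Q|+2\cdot3^n\int_1^\infty w(S_\lambda)\,\frac{d\lambda}\lambda\\
&\le2w(Q)+2\cdot3^n\big(\log\lambda_0+\beta B\lambda_0^{-1/\beta}\big)w(Q).
\end{split}
\]
The expression in parentheses equals $\beta(1+\log B+1/e)$.
\end{proof}

For part (i) we use the sharp reverse H\"older inequality of Hyt\"onen and P\'erez \cite{HyP}, in the form given in \cite[Theorem 2.3]{HPR}. It states that if $w\in A_\infty$ and $s\coloneqq1+(2^{n+1}\wA-1)^{-1}$, then
\[
\frac1{|Q|}\int_Qw^s\le2\Big(\frac1{|Q|}\int_Qw\Big)^s
\]
for every cube $Q$. By H\"older's inequality, every measurable $S\subseteq Q$ then satisfies
\begin{equation}\label{e.ainfty}
w(S)\le2\Big(\frac{|S|}{|Q|}\Big)^\theta w(Q),\qquad\theta\coloneqq1-\frac1s=\frac1{2^{n+1}\wA}.
\end{equation}

\begin{remark}\label{r.doubling}
Taking $S=Q\setminus tQ$ in \eqref{e.ainfty}, with $t<1$ so close to $1$ that $2(1-t^n)^\theta\le\frac12$, gives $w(Q)\le2w(tQ)$ for all $Q$. Iterating this recovers the familiar fact that $w$ is doubling.
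\end{remark}

\begin{proposition}\label{p.direct}
There are dimensional constants $C_n,c_n>1$ such that, for $w\in A_\infty$ and $1-e^{-c_n\wA}<\alpha<1$,
\[
\C^w(\alpha)-1\le C_n\Delta_w^2\,(1-\alpha)^{1/(c_n\wA)}.
\]
If $n=1$, the same holds without the factor $\Delta_w^2$.
\end{proposition}

\begin{proof}
Write $\varepsilon\coloneqq1-\alpha$. Theorem~\ref{t.doubling} for Lebesgue measure provides dimensional constants $b\ge1$ and $\gamma\in(0,1)$ such that $\C(\alpha)-1\le b\varepsilon^\gamma$ when $\varepsilon\le2^{-12n}$. Set $c_n\coloneqq2^{n+4}/\gamma$. Then $\gamma\theta\ge1/(c_n\wA)$, and the assumption $\varepsilon<e^{-c_n\wA}$ guarantees both $\varepsilon\le2^{-12n}$ and $\varepsilon^\theta\le\frac14$.

Let $0<w(E)<\infty$ and let $K$ be a compact subset of the open set $\{\M\chi_E>\alpha\}$. Cover $K$ by a finite family $\mathcal Q$ of cubes with $|Q\setminus E|<\varepsilon|Q|$. By \eqref{e.ainfty}, each $Q\in\mathcal Q$ satisfies
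\begin{equation}\label{e.half}
w(Q\setminus E)\le2\varepsilon^\theta w(Q)\le\tfrac12w(Q),\quad\text{and hence}\quad w(Q)\le2w(Q\cap E).
\end{equation}
The Vitali lemma gives disjoint cubes $R_i\in\mathcal Q$ such that every member of $\mathcal Q$ lies in some $3R_i$. Let $V_i$ be the union of the members of $\mathcal Q$ contained in $3R_i$. Then $V_i\subseteq\{\M\chi_{E\cap V_i}>\alpha\}$, so
\[
|V_i\setminus E|\le(\C(\alpha)-1)\,|E\cap V_i|\le b\varepsilon^\gamma|3R_i|.
\]
Applying \eqref{e.ainfty} in $3R_i$, then doubling twice, and then \eqref{e.half}, we get
\[
w(V_i\setminus E)\le2b\varepsilon^{\gamma\theta}w(3R_i)\le4b\Delta_w^2\,\varepsilon^{\gamma\theta}w(R_i\cap E).
\]
The $V_i$ cover $K$ and the $R_i$ are disjoint. Thus $w(K)\le(1+4b\Delta_w^2\varepsilon^{\gamma\theta})w(E)$, and we take the supremum over $K$ and $E$.

For $n=1$ we argue as in \cite{HP2}. If $\mathcal Q$ is a minimal cover of $K$, no point lies in three of its intervals, so \eqref{e.half} gives
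\[
w(K\setminus E)\le4\varepsilon^\theta\sum_{Q\in\mathcal Q}w(Q\cap E)\le8\varepsilon^\theta w(E).\qedhere
\]
\end{proof}

\begin{remark}
The exponent that Theorem~\ref{t.doubling} yields for Lebesgue measure is much smaller than Solyanik's sharp value $1/n$. In Theorem~\ref{t.weighted} this affects only the dimensional constants, which are also unspecified in \cite{HP2}. Quoting \cite{Sol} in place of Theorem~\ref{t.doubling} allows $\gamma=1/n$ in the argument above.
\end{remark}

\end{document}
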